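\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\e}{\tilde{e}}
\newcommand*{\f}{\tilde{f}}
\newcommand*{\aX}{\mathcal{X}}
\newcommand*{\Pl}{\mathrm{Pl}}
\newcommand*{\edge}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Crystals \& sweeps]{Crystals \& sweeps: a short construction of
rewriting systems and biautomatic structures for plactic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
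  Cain, Gray and Malheiro proved that the plactic monoids of types $A_n$,
  $B_n$, $C_n$, $D_n$, and $G_2$ are presented by finite complete rewriting
  systems and are biautomatic. We give a short proof of both statements, with
  the same generators and normal forms. It needs no insertion algorithm, no
  defining relations, no Littlewood--Richardson rule, and no explicit
  description of tableaux. The main point is that highest-weight words commute,
  so that a normal form can be multiplied by a generator using a bounded number
  of sweeps through the word and one replacement of bounded length. The type
  enters only through one elementary lemma, and the argument extends to the
  plactic monoid of every semisimple Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

The plactic monoid of Lascoux and Sch\"utzenberger \cite{LS81} has the
semistandard Young tableaux as its elements, and Schensted insertion computes
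its product. Kashiwara's crystals \cite{Kas91} give another description: two
words are identified when an isomorphism between components of a crystal graph
carries one to the other. This description makes sense for other root systems.
Littelmann \cite{Lit96} treated all semisimple Lie algebras using paths, and
Lecouvey found presentations and insertion algorithms in types $B_n$, $C_n$,
$D_n$, and $G_2$ (see the survey \cite{Lec07}).

Finite complete rewriting systems and biautomatic structures are two standard
ways of computing with normal forms in a monoid. In type $A_n$, a finite
complete system on column generators was found in \cite{BCCL15,CGM15}, and
biautomaticity was proved in \cite{CGM15}. Hage \cite{Hag15a} obtained such a
system in type $C_n$. Cain, Gray and Malheiro \cite{CGM19} then established
both properties for all of $A_n$, $B_n$, $C_n$, $D_n$, and $G_2$. Their proof
rests on the explicit theory of tableaux and on Lecouvey's presentations. For
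termination it uses the generalized Littlewood--Richardson rule, with a separate
enumeration for $G_2$. For biautomaticity it follows the rewriting of a product
step by step, through a long analysis of cases that depends on the type and on
the side of the multiplication.

In this paper we reprove these results (Theorems~\ref{thm:rewriting}
and~\ref{thm:biautomatic}). From the theory of crystals we assume only the
tensor product rule and the classification of components by highest weight.

Here is the idea behind the proof of biautomaticity. Let $u$ and $v$ be normal
forms and $x$ a generator, with $ux$ and $v$ equal in the monoid. We may suppose
that $ux$ and $v$ have highest weight. Then $u$ and $v$ are products of
highest-weight columns, and each column occurs about equally often in both. Such
columns commute, so moving a bounded number of them to the right turns $u$ into
$ws$ and $v$ into $wt$, where $s$ and $t$ are short. If $s$ includes a few
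copies of each column that is available, then $sx$ has highest weight, and so is
equal to $t$ in the monoid. Thus
\[
  ux \;\longrightarrow\; wsx \;\longrightarrow\; wt \;\longleftarrow\; v,
\]
and transducers can perform all three steps. The first step runs
\emph{against} the direction of the rewriting rules. Allowing this is what
removes the case analysis: we never have to find out how the rules act on $ux$.
(Accordingly, we do not recover the step-by-step description in \cite{CGM19},
which the theorems do not require.) Left multiplication is the same argument at
lowest weight. The rewriting system, for its part, terminates because no rule
increases the total distance of the columns from their highest-weight vertices,
and the rules that preserve it sort the columns.

Several ingredients come from earlier work. The device of computing at highest
weight and transporting the result along the crystal is taken from \cite{CGM19};
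Meha \cite{Meh21} develops it systematically. Hage \cite{Hag15b} studies the
convergence of Littelmann's column presentation for arbitrary semisimple Lie
algebras by ordering shapes by dominance, and our termination argument is a
numerical form of that idea. Exchanging the columns of a tableau to bring a
chosen one to the end underlies the keys of Lascoux and Sch\"utzenberger
\cite{LS90}, and the Cartan braiding and right ends of Matassa and Yuncken
\cite{MY23}. Lemma~\ref{lem:local}, which says that being a tableau is a local
condition, is known for the five types from the explicit descriptions in
\cite{KN94,KM94}; see also \cite[\S~2]{SY26} for factors of equal highest
weight. We prove it directly. What we believe to be new is the argument of
Section~\ref{sec:lemmata}, together with the resulting biautomaticity in types
$E_6$, $E_7$, $E_8$, and $F_4$ (Theorem~\ref{thm:general}).

\section{Crystals and plactic monoids}
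\label{sec:crystals}

\subsection{Notation}

We write $|u|$ for the length of a word $u$ and $|u|_x$ for the number of its
letters equal to $x$. The letters of a \emph{factor} are consecutive; those of a
\emph{subsequence} need not be. Binary relations are composed from left to
right.

\subsection{Crystal graphs}

Fix a type $X$ among $A_n$, $B_n$, $C_n$, $D_n$ (with $n\geq2$), and $G_2$
(where we put $n=2$). As in \cite{CGM19}, type $A_n$ refers to
$\mathfrak{gl}_n$. The alphabet $\aX$ is the vertex set of the following graph:
\begin{align*}
A_n:\quad & 1\edge{1}2\edge{2}\cdots\edge{n-1}n,\\
B_n:\quad & 1\edge{1}\cdots\edge{n-1}n\edge{n}0\edge{n}\overline{n}
            \edge{n-1}\cdots\edge{1}\overline{1},\\
C_n:\quad & 1\edge{1}\cdots\edge{n-1}n\edge{n}\overline{n}
            \edge{n-1}\cdots\edge{1}\overline{1},\\
G_2:\quad & 1\edge{1}2\edge{2}3\edge{1}0\edge{1}\overline{3}
            \edge{2}\overline{2}\edge{1}\overline{1}.
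\end{align*}
For $D_n$, replace the edge $n\edge{n}\overline{n}$ of $C_n$ by the two edges
$n-1\edge{n}\overline{n}$ and $n\edge{n}\overline{n-1}$. Let $I$ be the set of
labels, and let $\alpha_i$, $\alpha_i^\vee$, $\omega_i$ (for $i\in I$) be the
simple roots, simple coroots, and fundamental weights.

An edge $a\edge{i}b$ means that $\f_i(a)=b$. The partial map $\f_i$ is extended
to $\aX^*$ by the tensor product rule
\begin{equation}\label{eq:tensor}
\f_i(uv)=
\begin{cases}
\f_i(u)\,v & \text{if $\varphi_i(u)>\epsilon_i(v)$,}\\
u\,\f_i(v) & \text{if $\varphi_i(u)\leq\epsilon_i(v)$.}
\end{cases}
\end{equation}
Here $\e_i$ is the partial inverse of $\f_i$, and $\epsilon_i(w)$ and
$\varphi_i(w)$ are the numbers of times that $\e_i$ and $\f_i$, respectively,
can be applied to $w$. The rule holds for every factorization of a word, and
\begin{equation}\label{eq:counts}
\begin{aligned}
\epsilon_i(uv)&=\epsilon_i(u)+\max\{0,\epsilon_i(v)-\varphi_i(u)\},\\
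\varphi_i(uv)&=\varphi_i(v)+\max\{0,\varphi_i(u)-\epsilon_i(v)\}.
\end{aligned}
\end{equation}
The \emph{crystal graph} has vertex set $\aX^*$ and edges
$w\edge{i}\f_i(w)$. The component containing $w$ is denoted $B(w)$.

A word has \emph{highest weight} if no $\e_i$ is defined on it, and
\emph{lowest weight} if no $\f_i$ is. From \eqref{eq:counts} we read off the
following.
\begin{itemize}
\item[(H)] The word $uv$ has highest weight if and only if $u$ does and
  $\epsilon_i(v)\leq\varphi_i(u)$ for all $i$. The highest-weight words form a
  submonoid, on which each $\varphi_i$ is additive.
\item[(L)] The word $uv$ has lowest weight if and only if $v$ does and
  $\varphi_i(u)\leq\epsilon_i(v)$ for all $i$. The lowest-weight words form a
  submonoid, on which each $\epsilon_i$ is additive.
\end{itemize}

\subsection{Weights and plactic monoids}

In the classical types, the \emph{weight} $\wt(w)\in\mathbb{Z}^n$ has $k$-th
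coordinate $|w|_k-|w|_{\overline{k}}$. In type $G_2$ it is
$\sum_i(\varphi_i(w)-\epsilon_i(w))\omega_i$. In all cases
$\wt(uv)=\wt(u)+\wt(v)$. Write $u\sim v$ if some isomorphism $B(u)\to B(v)$ of
labelled directed graphs preserves weights and sends $u$ to $v$. This relation
is a congruence, and the \emph{plactic monoid} is $\Pl(X)=\aX^*/{\sim}$.

The components of $\aX^*$ are the crystals of finite-dimensional irreducible
modules, and so they have the following standard properties. Let $\theta$ be the
longest element of the Weyl group; it is a linear involution on weights.

\begin{theorem}[{\cite{Kas91}; see also \cite[Chapters~4--5]{HK02}}]
\label{thm:kashiwara}
Let $w\in\aX^*$ and $i\in I$.
\begin{enumerate}
\item $\varphi_i(w)-\epsilon_i(w)=\langle\wt(w),\alpha_i^\vee\rangle$, and
  $\wt(\f_i(w))=\wt(w)-\alpha_i$ when $\f_i(w)$ is defined.
\item $B(w)$ is finite and has a unique highest-weight vertex $w^0$ and a unique
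  lowest-weight vertex $w^\bot$. Moreover, $\wt(w^\bot)=\theta\wt(w^0)$.
\item Two highest-weight words of equal weight are $\sim$-related.
\end{enumerate}
\end{theorem}

Thus there are directed paths from $w^0$ to $w$ and from $w$ to $w^\bot$. By (2)
and (3), lowest-weight words of equal weight are also $\sim$-related. In
particular, \emph{any two highest-weight words commute in $\Pl(X)$, and so do
any two lowest-weight words}.

\section{Columns and tableaux}

\subsection{Highest-weight columns}

Put $\gamma_h=12\cdots h$ for $1\leq h\leq n$, and in type $D_n$ put also
$\gamma_n'=12\cdots(n-1)\overline{n}$. Let $H$ be the set of these words,
partially ordered by letting $c\leq d$ when $c$ is a prefix of $d$. Each
$c\in H$ has highest weight. Its \emph{support}
$\supp(c)=\{i\in I:\varphi_i(c)>0\}$ is found from \eqref{eq:counts}: we have
$\supp(\gamma_h)=\{h\}$, except that $\supp(\gamma_n)=\emptyset$ in type $A_n$
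and $\supp(\gamma_{n-1})=\{n-1,n\}$ in type $D_n$; and
$\supp(\gamma_n')=\{n-1\}$.

A \emph{chain} is a (possibly empty) word $c_1\cdots c_m$ over the alphabet $H$
with $c_1\leq\cdots\leq c_m$. The next lemma contains everything that depends on
the type.

\begin{lemma}\label{lem:type}
\leavevmode
\begin{enumerate}
\item For every highest-weight word $w$ there is exactly one chain of weight
  $\wt(w)$. The number of occurrences of each $c\in H$ in a chain is a Lipschitz
  function of the weight of the chain.
\item If $c,d\in H$ and $c\not\leq d$, then the chain of weight $\wt(cd)$ has at
  most two letters, and its first letter is strictly less than $c$.
\item For each $c\in H$ there is a partition $I=I_-\sqcup\supp(c)\sqcup I_+$
  such that $\langle\alpha_j,\alpha_i^\vee\rangle=0$ for all $i\in I_-$ and
  $j\in I_+$, the support of every $b\leq c$ avoids $I_+$, and the support of
  every $d\geq c$ avoids $I_-$.
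\end{enumerate}
\end{lemma}

\begin{proof}
(1) We solve for the multiplicities in a chain of weight $\lambda$. In types
$A_n$, $B_n$, and $C_n$, that of $\gamma_h$ is $\lambda_h-\lambda_{h+1}$, where
$\lambda_{n+1}=0$. In type $D_n$ the same holds for $h\leq n-2$; since no chain
contains both $\gamma_n$ and $\gamma_n'$, the multiplicities of $\gamma_{n-1}$,
$\gamma_n$, $\gamma_n'$ are $\lambda_{n-1}-|\lambda_n|$, $\max\{\lambda_n,0\}$,
$\max\{-\lambda_n,0\}$. In type $G_2$, that of $\gamma_h$ is
$\langle\lambda,\alpha_h^\vee\rangle$. These functions are Lipschitz. At
$\lambda=\wt(w)$ they are non-negative integers, because
$\langle\lambda,\alpha_i^\vee\rangle=\varphi_i(w)\geq0$ (and $\lambda_n=|w|_n$
in type $A_n$).

(2) The chain is $dc$ if $d<c$. Otherwise $\{c,d\}=\{\gamma_n,\gamma_n'\}$ and
the chain is $\gamma_{n-1}\gamma_{n-1}$.

(3) Let $c$ have length $h$ over $\aX$. Of the labels outside $\supp(c)$, put
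those at most $h$ in $I_-$ and the others in $I_+$. If $h=n$, then $I_+$ is
empty and $c$ is maximal, so there is nothing to check. If $h<n$, then
$I_-=\{1,\ldots,h-1\}$, and the claims about supports follow from the list
above. The only edge of a Dynkin diagram that joins non-consecutive labels is
$\{n-2,n\}$ in type $D_n$. It could join $I_-$ to $I_+$ only for $h=n-1$, and
then $I_+$ is empty.
\end{proof}

\subsection{Tabloids and tableaux}

Let $\Sigma=\bigcup_{c\in H}B(c)$. This is a finite set containing $\aX$. We
call its elements \emph{columns} and regard it as a new alphabet, whose words
are called \emph{tabloids}. From now on, the letters, length, and factors of a
tabloid are taken over $\Sigma$.

Concatenating the columns of a tabloid gives a word over $\aX$. By
\eqref{eq:tensor}, an operator $\e_i$ or $\f_i$ changes just one of these
columns, and keeps it within its component. So the operators act on $\Sigma^*$,
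each component of $\Sigma^*$ is a copy of a component of $\aX^*$, and all of
Section~\ref{sec:crystals} applies to tabloids. The \emph{shape}
\[
  \sh(x_1\cdots x_m)=x_1^0\cdots x_m^0\in H^*
\]
of a tabloid is constant on components.

\begin{definition}
A \emph{tableau} is a tabloid $u$ such that $u^0$ is a chain (in which case
$u^0=\sh(u)$). The set of tableaux is denoted $L$.
\end{definition}

By \cite{KN94,KM94} (see \cite{Lec07}), $\Sigma$ and $L$ are precisely the
admissible columns and the tableaux used in \cite{CGM19}, with the columns of a
tableau listed from right to left. None of our proofs depends on this fact.

\begin{lemma}\label{lem:section}
Every word $w$ is $\sim$-related to exactly one tableau $P(w)$.
\end{lemma}

\begin{proof}
The chain of weight $\wt(w^0)$ has highest weight, so its component is
isomorphic to $B(w)$, and the image of $w$ is a tableau. If $u\sim v$ are
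tableaux, then $u^0$ and $v^0$ are chains of equal weight, so $u^0=v^0$. The
same sequence of operators produces $u$ from $u^0$ and $v$ from $v^0$, so $u=v$.
\end{proof}

\begin{lemma}\label{lem:local}
A tabloid is a tableau if and only if all its factors of length two are
tableaux.
\end{lemma}

\begin{proof}
An operator applied to a tabloid either fixes a given factor or acts on it as
that same operator. Hence both conditions are constant on components, and we may
assume that the tabloid $u=x_1\cdots x_m$ has highest weight. If $u$ is a
tableau, then it is a chain, and so are its factors.

Conversely, let every $x_kx_{k+1}$ be a tableau. Then $\sh(u)$ is a chain, so it
suffices to show that every $x_k$ lies in $H$. For $x_1$ this follows from (H).
Suppose that $x_1,\ldots,x_k\in H$. Put $c=x_k$, $y=x_{k+1}$, and $d=y^0$, and
take the sets $I_\pm$ for $c$ from Lemma~\ref{lem:type}(3). Since $cy$ is a
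tableau, there is a directed path from $cd$ to $cy$. Each of its steps acts on
the second column, because the first column ends with the weight it began with.

We claim that all labels on the path lie in $I_+$. If not, consider the first
edge whose label $i$ is outside $I_+$, and let it start at $cz$. Then
$\wt(d)-\wt(z)$ is a sum of roots $\alpha_j$ with $j\in I_+$. This forces
$\epsilon_i(z)=0$, since $\wt(d)-\wt(z)-\alpha_i$ is not a sum of simple roots.
As $\f_i$ acts on the second column, \eqref{eq:tensor} gives $\varphi_i(c)=0$,
and so $i\in I_-$. But then
\[
  \varphi_i(z)=\langle\wt(z),\alpha_i^\vee\rangle
  =\langle\wt(d),\alpha_i^\vee\rangle=\varphi_i(d)=0,
\]
although $\f_i(z)$ is defined. This proves the claim.

If the path were non-empty, its last label $j\in I_+$ would satisfy
$\epsilon_j(y)>0=\varphi_j(x_1\cdots x_k)$, contrary to (H). Hence $y=d\in H$.
\end{proof}

\section{The rewriting system}

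\subsection{Preliminaries}

A rewriting system is \emph{noetherian} if it allows no infinite sequence of
reductions, and \emph{complete} if, in addition, every word reduces to only one
irreducible word.

Extend $\leq$ to a total order on $H$, and order $H^*$ first by length and then
lexicographically. This is a well-order, and it is compatible with concatenation
on both sides.

The simple roots are linearly independent, so all directed paths from $w^0$ to
$w$ have the same length $\delta(w)$. For a tabloid $u=x_1\cdots x_m$, put
$\Delta(u)=\delta(x_1)+\cdots+\delta(x_m)$. Applying an operator $\e_i$ to $u$
lowers both $\delta(u)$ and $\Delta(u)$ by one, whence
\begin{equation}\label{eq:depth}
  \Delta(u)=\delta(u)+\Delta(u^0).
\end{equation}
Note that $\Delta(u^0)=0$ if and only if $u^0\in H^*$.

\subsection{Construction}

As in \cite{CGM19}, a pair of columns that is not a tableau is rewritten to the
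tableau that it represents:
\[
  T=\{\,xy\to P(xy) : x,y\in\Sigma,\ xy\notin L\,\}.
\]

\begin{lemma}\label{lem:noetherian}
The rewriting system $(\Sigma,T)$ is noetherian.
\end{lemma}

\begin{proof}
Let $xy\to r$ be a rule. Since $r\sim xy$ and $r$ is a tableau,
\eqref{eq:depth} gives
\[
  \Delta(xy)-\Delta(r)=\Delta\bigl((xy)^0\bigr)\geq0.
\]
If equality holds, then $(xy)^0=\sh(xy)=cd$ with $c,d\in H$, and $c\not\leq d$
because $xy\notin L$. Now $\sh(r)$ is the chain of weight $\wt(cd)$, so it
precedes $\sh(xy)$ by Lemma~\ref{lem:type}(2). Thus every reduction of a tabloid
$u$ decreases the pair $(\Delta(u),\sh(u))$ in the lexicographic product of two
well-orders.
\end{proof}

\begin{theorem}\label{thm:rewriting}
In each of the types $A_n$, $B_n$, $C_n$, $D_n$, and $G_2$, the monoid $\Pl(X)$
is presented by the finite complete rewriting system $(\Sigma,T)$.
\end{theorem}

\begin{proof}
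The system is finite and noetherian, its rules hold in $\Pl(X)$, and $\Sigma$
generates $\Pl(X)$. By Lemma~\ref{lem:local}, the irreducible words are the
tableaux. By Lemma~\ref{lem:section}, the only irreducible word to which $u$
reduces is therefore $P(u)$. So the system is complete, and two tabloids are
equivalent modulo $T$ exactly when they are $\sim$-related.
\end{proof}

By \cite{SOK94} and \cite{Ani86}, we recover the following.

\begin{corollary}
These monoids have finite derivation type and are of type left and right
$\mathrm{FP}_\infty$.
\end{corollary}

\section{Multiplication lemmata}
\label{sec:lemmata}

\subsection{Moves and sweeps}

A \emph{move} replaces a tabloid $psq$ by $ptq$, where $s\sim t$; we allow
$s=t$. Its \emph{position} is the triple $(|p|,|s|,|t|)$.

\begin{lemma}\label{lem:transport}
Suppose that a sequence of moves leads from $y$ to $z$, and let $g$ be a
composite of operators $\e_i$ and $\f_i$ that is defined on $y$. Then a sequence
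of moves with the same positions leads from $g(y)$ to $g(z)$.
\end{lemma}

\begin{proof}
It is enough to treat one move, from $psq$ to $ptq$, and one operator $g$. By
\eqref{eq:tensor} and \eqref{eq:counts}, the values of $\epsilon_i$ and
$\varphi_i$ on the three factors determine whether $g$ is defined and on which
factor it acts. These values agree for $s$ and $t$. If $g$ acts on the middle
factor, then $g(s)\sim g(t)$. Otherwise it changes $p$ or $q$ in the same way in
both words.
\end{proof}

A \emph{sweep} of a tabloid of length $m$ is a sequence of moves with positions
\[
  (0,2,2),\ (1,2,2),\ \ldots,\ (m-2,2,2),
\]
the sequence being empty if $m\leq1$. Let $S$ be the set of pairs $(y,z)$ such
that a sweep leads from $y$ to $z$. The relation $S$ is reflexive, and one sweep
can carry a letter to the right across any factor whose letters commute with it
in $\Pl(X)$. Likewise, $S^{-1}$ can carry a letter to the left.

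Since $\Sigma$ is finite, Lemma~\ref{lem:type}(1) lets us fix an integer
$K\geq1$ such that, for every $x\in\Sigma$:
\begin{itemize}
\item $\epsilon_i(x)\leq K$ and $\varphi_i(x)\leq K$ for all $i\in I$;
\item if the weights of two chains differ by $\wt(x)$ or by $\theta\wt(x)$, then
  the multiplicities of each $c\in H$ in these chains differ by at most $K$.
\end{itemize}
Put $N=2K|H|$, and let $E$ be the set of pairs $(psq,ptq)$ with $s\sim t$ and
$|s|,|t|\leq N$.

\subsection{Right-multiplication}

\begin{lemma}\label{lem:right}
Let $u,v\in L$ and $x\in\Sigma$. Then $ux\sim v$ if and only if
$(ux,v)\in S^NES^{-N}$.
\end{lemma}

\begin{proof}
Moves preserve $\sim$-classes, which gives one direction. Suppose that
$ux\sim v$. A single sequence of operators raises both $ux$ and $v$ to highest
weight, and it keeps $u$ and $v$ in $L$. By Lemma~\ref{lem:transport} we may
therefore assume that $ux$ and $v$ have highest weight. Then $u$ has highest
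weight by (H), so $u$ and $v$ are chains, and their weights differ by $\wt(x)$.

Delete $\min\{|u|_c,K\}$ occurrences of each $c\in H$ from $u$. Let $s$ be the
deleted subsequence and $w$ the remaining chain. By the choice of $K$,
\[
  |w|_c=\max\{|u|_c-K,0\}\leq|v|_c\leq|w|_c+2K.
\]
So $w$ is also a subsequence of the chain $v$, and the complementary subsequence
$t$ has length at most $N$. The elements of $H$ commute, so we can carry the
letters of $s$, or of $t$, to the right of $w$, taking the rightmost first and
using one sweep for each. Thus
\[
  (ux,wsx)\in S^N \quad\text{and}\quad (v,wt)\in S^N.
\]

Fix $i\in I$. Either $s$ contains $K$ copies of some $c$ with $i\in\supp(c)$, or
it contains every occurrence in $u$ of every such $c$. Hence, by (H),
\[
  \varphi_i(s)\geq\min\{K,\varphi_i(u)\}\geq\epsilon_i(x).
\]
It follows that $sx$ has highest weight. So does $t$, and both have weight
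$\wt(v)-\wt(w)$. Therefore $sx\sim t$. Since $|sx|\leq K|H|+1\leq N$, we get
$(wsx,wt)\in E$, as required.
\end{proof}

\begin{example}
In type $G_2$, take $u=\gamma_1^a\gamma_2^b$ with $a\geq2$, and
$x=\overline{3}$. Here two copies of $\gamma_1$ suffice for $s$. Two sweeps turn
$ux$ into $\gamma_1^{a-2}\gamma_2^b\,\gamma_1\gamma_1\overline{3}$. The last
three letters form a highest-weight word of weight $\omega_2$, so one move
replaces them by $\gamma_2$.
\end{example}

\subsection{Left-multiplication}

\begin{lemma}\label{lem:left}
Let $u,v\in L$ and $x\in\Sigma$. Then $xu\sim v$ if and only if
$(xu,v)\in S^{-N}ES^N$.
\end{lemma}

\begin{proof}
First observe that every letter of a lowest-weight tableau $y=y_1\cdots y_m$ has
lowest weight. Indeed, $\wt(y)=\theta\wt(\sh(y))=\sum_k\wt(y_k^\bot)$, while
$\wt(y_k)-\wt(y_k^\bot)$ is a non-empty sum of simple roots unless
$y_k=y_k^\bot$.

Again only one direction needs proof. Suppose that $xu\sim v$. This time use
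Lemma~\ref{lem:transport} to assume that $xu$ and $v$, and hence $u$, have
lowest weight. Then $u$ and $v$ arise from the chains $\sh(u)$ and $\sh(v)$ by
replacing each letter $c$ by $c^\bot$, and the weights of these chains differ by
$\theta\wt(x)$. Choose $s$, $w$, and $t$ as in the previous proof, with $c^\bot$
in place of $c$. Lowest-weight columns commute, so $(xu,xsw)$ and $(v,tw)$ lie
in $S^{-N}$. By (L),
\[
  \epsilon_i(s)\geq\min\{K,\epsilon_i(u)\}\geq\varphi_i(x)
  \quad\text{for all $i\in I$.}
\]
So $xs$ and $t$ are lowest-weight words of equal weight. Hence $xs\sim t$ and
$(xsw,tw)\in E$.
\end{proof}

\section{The biautomatic structure}

\subsection{Preliminaries}

A relation on $\Sigma^*$ is \emph{rational} if a finite transducer recognizes
it. Rational relations are closed under composition, inversion, and reversal
\cite[Chapter~III]{Ber79}.

A pair of words can be read as one word over $(\Sigma\cup\{\$\})^2$ after the
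shorter word has been padded with a new symbol $\$$, either on the right or on
the left. Call a relation \emph{synchronous} if each of the two ways of padding
turns it into a regular language. Let $L\subseteq\Sigma^*$ be a regular language
that represents every element of $\Pl(X)$. Then $(\Sigma,L)$ is a
\emph{biautomatic structure} if the relations
\[
  L_x=\{(u,v)\in L\times L: ux\sim v\},\qquad
  {}_xL=\{(u,v)\in L\times L: xu\sim v\}
\]
are synchronous whenever $x$ is a letter of $\Sigma$ or the empty word. This is
the strong form of the definition, used in \cite{CGM19}.

\begin{proposition}[{\cite[Corollary~2.5]{FS93}}]\label{prop:bounded}
If $R$ is a rational relation and $\bigl||u|-|v|\bigr|$ is bounded for
$(u,v)\in R$, then $R$ is synchronous.
\end{proposition}

(The cited result concerns padding on the right; padding on the left follows by
reversal.)

\subsection{Construction}

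\begin{theorem}\label{thm:biautomatic}
In each of the types $A_n$, $B_n$, $C_n$, $D_n$, and $G_2$, the monoid $\Pl(X)$
is biautomatic, with biautomatic structure $(\Sigma,L)$.
\end{theorem}

\begin{proof}
The language $L$ of tableaux is regular by Lemma~\ref{lem:local}. It represents
each element exactly once by Lemma~\ref{lem:section}, so the two relations for
the empty word are the identity on $L$.

For $m\geq1$, a pair $(a_1\cdots a_m,b_1\cdots b_m)$ lies in $S$ exactly when
there are columns $z_1,\ldots,z_m$ with $z_1=a_1$, $z_m=b_m$, and
\[
  z_ka_{k+1}\sim b_kz_{k+1}\qquad(1\leq k<m).
\]
A transducer can check this by keeping $z_k$ in its state, so $S$ is rational.
So is $E$, which makes one of finitely many substitutions and copies the rest of
the word.

Let $x\in\Sigma$. By Lemma~\ref{lem:right}, $L_x$ is the composite of
$\{(u,ux):u\in L\}$, of $S^NES^{-N}$, and of the identity on $L$. Hence it is
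rational. Sweeps preserve length, so $\bigl||u|-|v|\bigr|\leq N+1$ for
$(u,v)\in L_x$. By Proposition~\ref{prop:bounded}, $L_x$ is synchronous.
Lemma~\ref{lem:left} gives the same conclusion for ${}_xL$.
\end{proof}

By \cite[Corollary~3.7]{CRRT01}, we recover the following.

\begin{corollary}
The word problem of each of these monoids is soluble in quadratic time.
\end{corollary}

\subsection{Other types}

Let $\mathfrak{g}$ be any complex semisimple Lie algebra, and take for $\aX$ the
disjoint union of its fundamental crystals. The rules \eqref{eq:tensor} and
\eqref{eq:counts} and Theorem~\ref{thm:kashiwara} still hold, and
$\Pl(\mathfrak{g})=\aX^*/{\sim}$ is the monoid underlying the plactic algebra of
\cite{Lit96}.

\begin{theorem}\label{thm:general}
The monoid $\Pl(\mathfrak{g})$ is presented by a finite complete rewriting
system and is biautomatic.
\end{theorem}

\begin{proof}
All that we used about the partially ordered set $H$ of highest-weight words is
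that it is finite, that $\aX\subseteq\Sigma$, and that Lemma~\ref{lem:type}
holds. For each non-empty $J\subseteq I$, let $\gamma_J$ be the product, in some
fixed order, of the highest-weight letters of weights $\omega_j$ for $j\in J$.
Let $H$ consist of these words, with $\gamma_J\leq\gamma_{J'}$ when
$J\supseteq J'$. Then $\aX\subseteq\Sigma$ and $\supp(\gamma_J)=J$. We check the
three parts of the lemma.

For (1), the unique chain of dominant weight $\sum_i\lambda_i\omega_i$ has
$k$-th letter indexed by $\{i:\lambda_i\geq k\}$. So $\gamma_J$ has multiplicity
$\max\{0,\,\min_{i\in J}\lambda_i-\max_{i\notin J}\lambda_i\}$, where an empty
maximum is $0$. For (2), the chain of weight $\wt(\gamma_J\gamma_{J'})$ is
$\gamma_{J\cup J'}\gamma_{J\cap J'}$, with the second letter omitted if
$J\cap J'=\emptyset$. For (3), take $I_-=I\setminus J$ and $I_+=\emptyset$.
\end{proof}

\end{document}
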